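\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[letterpaper]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{qn}[equation]{Question}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
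\newcommand{\lie}[1]{\mathfrak{#1}}

\begin{document}
\title[Multiplicities and resolutions of highest weight modules]{Multiplicities and resolutions of highest weight modules with prescribed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 17B10; Secondary: 17B55, 17B67, 13F55}
\keywords{Highest weight module, higher order Verma module, BGG resolution, path model}

\begin{abstract}
Let $\lie g$ be a complex Kac--Moody algebra. Among the highest weight $\lie g$-modules with a given set of weights there is a largest one, called a higher order Verma module. We give three formulas for its weight multiplicities, one of which is free of cancellations. They hold for all highest weights and all sets of weights, without assuming symmetrizability, and they refine the weight formulas of Khare, Dhillon--Khare, and Khare--Teja. In particular, we obtain the best possible upper bound for the multiplicities of an arbitrary highest weight module in terms of its set of weights.

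We also construct a minimal BGG resolution of every higher order Verma module. Its terms are given by a common generalization of Kostant's theorem and Hochster's formula. As an application, we prove BGG reciprocity for all higher order parabolic categories over all semisimple Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the passage from the weights of a highest weight module to their multiplicities. Over a semisimple Lie algebra, Khare \cite[Theorem D]{Kh} gave three cancellation-free formulas for the weights of simple and parabolic Verma modules. He showed that these formulas fail for general highest weight modules, and he named multiplicities as a further goal. The problem of weights has since been solved over all Kac--Moody algebras. Dhillon and Khare treated convex hulls and simple modules \cite{DK1,DK2}, and Khare and Teja treated arbitrary highest weight modules \cite{KT}.

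The last of these works attaches to each set of weights a universal module $\M(\lambda,\cH)$, the \emph{higher order Verma module}. Verma modules, parabolic Verma modules, and finite-dimensional simple modules are all of this form. The characters and resolutions of the modules $\M(\lambda,\cH)$ were posed as a problem in \cite{KT}, and were found there in special cases. We solve this problem in general. Our results include:
\begin{itemize}
\item A cancellation-free formula for every weight multiplicity of every $\M(\lambda,\cH)$, and two closed formulas for the character.
\item For every highest weight module $V$, an upper bound on $\dim V_\mu$ which is positive exactly on $\wt V$, and which is optimal among bounds depending only on $\wt V$.
\item A minimal resolution of every $\M(\lambda,\cH)$ by Verma modules.
\item BGG reciprocity in the categories $\cO^\cH$ of \cite{KT}, previously known for $\lie{sl}_2^{\oplus n}$.
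\end{itemize}
We do not determine the optimal \emph{lower} bound for $\dim V_\mu$ in terms of $\wt V$. We do show that the natural candidate for it is wrong.

\subsection{Organization of the paper}
Section \ref{S2} states the results and discusses earlier work. Section \ref{S3} constructs the resolutions, and Section \ref{S4} derives the multiplicity formulas. Sections \ref{S5} and \ref{S6} contain applications, to projective modules and to arbitrary highest weight modules respectively.

\section{Main results and literature survey}\label{S2}

\subsection{Notation and preliminaries}
Fix a generalized Cartan matrix with finite index set $I$. Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be the complex Lie algebra defined by the Chevalley--Serre relations, as in \cite{Ku2}. For a symmetrizable matrix this is the usual Kac--Moody algebra. Write $e_i,f_i$ for the Chevalley generators, $\alpha_i,h_i$ for the simple roots and coroots, $\Phi^+$ for the positive roots, and $W$ for the Weyl group. Fix $\rho\in\lie h^*$ with all $\rho(h_i)=1$, and put $w\bullet\lambda:=w(\lambda+\rho)-\rho$.

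For $K\subset I$, let $W_K:=\langle s_k:k\in K\rangle$ and $Q_K^+:=\sum_{k\in K}\Z_{\geq0}\alpha_k$. Call $K$ \emph{independent} if no two of its nodes are joined in the Dynkin diagram; in that case put $s_K:=\prod_{k\in K}s_k$. For $w\in W$, let $\supp(w)\subset I$ be the set of letters in a reduced word for $w$.

Fix $\lambda\in\lie h^*$. Let $M(\lambda)$ be the Verma module, $m_\lambda$ its generator, and $L(\lambda)$ its simple quotient. Set
\[
J=J_\lambda:=\{i\in I:\lambda(h_i)\in\Z_{\geq0}\},\qquad
N_j:=U(\lie g)f_j^{\lambda(h_j)+1}m_\lambda\quad(j\in J).
\]
The parabolic Verma modules are $M(\lambda,K):=M(\lambda)/\sum_{k\in K}N_k$, for $K\subset J$. If $w=s_{i_1}\cdots s_{i_r}\in W_J$ is reduced, then
\begin{equation}\label{Edot}
\lambda-w\bullet\lambda=\sum_{t=1}^r n_t\alpha_{i_t},\qquad
n_t:=\bigl(s_{i_{t+1}}\cdots s_{i_r}(\lambda+\rho)\bigr)(h_{i_t})\in\Z_{>0}.
\end{equation}
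In particular, the weights $w\bullet\lambda$ with $w\in W_J$ are distinct, and the sums over $W_J$ below are finite in each weight.

A \emph{simplicial complex} on $J$ is a nonempty family $\Sigma$ of subsets of $J$ that is closed under taking subsets. Singletons need not belong to $\Sigma$. We write $2^F$ for the family of all subsets of $F$, and $\Sigma|_K:=\Sigma\cap2^K$. Reduced cohomology has complex coefficients, with $\widetilde H^{-1}(\{\emptyset\})=\C$.

\subsection{Motivation 1: from weights to multiplicities}
For independent $H\subset J$, put $f_H^\lambda:=\prod_{i\in H}f_i^{\lambda(h_i)+1}$. The vector $f_H^\lambda m_\lambda$ is killed by $\lie n^+$, and it spans $M(\lambda)_{s_H\bullet\lambda}$.

\begin{defn}[\cite{KT}]
A \emph{hole} of a quotient $V$ of $M(\lambda)$ is an independent set $H\subset J$ with $f_H^\lambda V_\lambda=0$. The set of holes is denoted by $\cH_V$. For a family $\cH$ of independent subsets of $J$, the \emph{higher order Verma module} is
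\[
\M(\lambda,\cH):=M(\lambda)\Big/\sum_{H\in\cH}U(\lie g)f_H^\lambda m_\lambda.
\]
It is zero if and only if $\emptyset\in\cH$.
\end{defn}

The most general weight formula over $\lie g$ is the following. We use it only in Section \ref{S6}.

\begin{theorem}[Khare--Teja \cite{KT}]\label{Tkt}
For every nonzero quotient $V$ of $M(\lambda)$,
\[
\wt V=\wt\M(\lambda,\cH_V)=\bigcup_K\wt M(\lambda,K),
\]
where $K$ runs over the subsets of $J$ that meet every hole of $V$.
\end{theorem}

\begin{qn}\label{Qmult}
What are the weight multiplicities of $\M(\lambda,\cH)$? Can they be computed without cancellations, as the weights can?
\end{qn}

If $\cH$ consists of singletons, the module is a parabolic Verma module and its character is classical. Further cases, including type $A_3$ and the decomposable algebras of rank three, are treated in \cite{KT}. As recently as \cite{PST}, even a conjectural general formula was being sought.

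\subsection{Main results: 1. Multiplicities}
Encode $\cH$ by the simplicial complex
\[
\Sigma(\cH):=\{F\subset J: F\text{ contains no member of }\cH\}.
\]
For a simplicial complex $\Sigma$ and $K\subset J$, put $\chi_\Sigma(K):=\sum_{F\in\Sigma|_K}(-1)^{|F|}$.

For a dominant integral weight $\Lambda$, let $\B(\Lambda)$ be the set of Lakshmibai--Seshadri paths $\pi:[0,1]\to\lie h^*$ of shape $\Lambda$ \cite{Li1}. These are the paths obtained from $t\mapsto t\Lambda$ by Littelmann's lowering operators. The set of walls that $\lambda+\pi$ crosses is
\[
X_\lambda(\pi):=\{j\in J:(\lambda+\pi(t))(h_j)<0\text{ for some }t\}.
\]
Our first result answers Question \ref{Qmult}.

\begin{utheorem}\label{TA}
Let $\lambda\in\lie h^*$, let $\cH$ be a family of nonempty independent subsets of $J_\lambda$, and put $\Sigma:=\Sigma(\cH)$. Given $\beta=\sum_ic_i\alpha_i\in Q_I^+$, choose any dominant integral $\Lambda$ with $\Lambda(h_i)\geq2c_i$ for all $i$. Then
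\begin{equation}\label{Epaths}
\dim\M(\lambda,\cH)_{\lambda-\beta}
=\#\{\pi\in\B(\Lambda):\ \pi(1)=\Lambda-\beta,\ X_\lambda(\pi)\in\Sigma\}.
\end{equation}
Moreover,
\begin{align}
\ch\M(\lambda,\cH)
&=\frac{\sum_{w\in W_{J_\lambda}}(-1)^{\ell(w)}\,\chi_\Sigma(\supp(w))\,e^{w\bullet\lambda}}
{\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})^{\dim\lie g_\alpha}}\label{Eweyl}\\
&=\sum_{F\in\Sigma}\ \sum_{E\subset F}(-1)^{|F\setminus E|}\ch M(\lambda,J_\lambda\setminus E).\label{Epar}
\end{align}
\end{utheorem}

Thus a path is counted unless it crosses all the walls of some hole. The theorem has the following consequence for arbitrary modules.

\begin{cor}\label{Cbound}
Let $V$ be a nonzero quotient of $M(\lambda)$, and let $n(\beta)$ be the right-hand side of \eqref{Epaths} for $\cH=\cH_V$. Then $n$ depends only on $\wt V$, and
\[
\min\{1,n(\beta)\}\ \leq\ \dim V_{\lambda-\beta}\ \leq\ n(\beta)\qquad\text{for all }\beta\in Q_I^+.
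\]
Exactly one quotient of $M(\lambda)$ with set of weights $\wt V$ attains the upper bound for all $\beta$, namely $\M(\lambda,\cH_V)$.
\end{cor}

\subsection{Motivation 2: resolutions}
The Weyl--Kac formula is the Euler characteristic of the BGG resolution \cite{BGG2}. We need this resolution in the following generality.

\begin{theorem}[Kumar \cite{Ku1}; see also {\cite[Chapter IX]{Ku2}}]\label{Tkumar}
Let $\lie g$ be as above, not necessarily symmetrizable, and suppose $J_\lambda=I$. Then there is an exact sequence of $\lie g$-modules $\cdots\to C_1\to C_0\to M(\lambda,I)\to0$, where $C_p=\bigoplus_{\ell(w)=p}M(w\bullet\lambda)$.
\end{theorem}

At the other extreme, take $\lie g=\lie{sl}_2^{\oplus n}$ and $\lambda=0$. Then $\M(0,\cH)$ is the Stanley--Reisner ring of $\Sigma(\cH)$, whose Betti numbers are given by Hochster's formula \cite{Ho}. One would like a single statement that contains both results.

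\subsection{Main results: 2. Resolutions and filtrations}

\begin{utheorem}\label{TB}
With $\lambda,\cH,\Sigma$ as in Theorem \ref{TA}, there is an exact sequence of $\lie g$-modules $\cdots\to B_1\to B_0\to\M(\lambda,\cH)\to0$, where
\[
B_p=\bigoplus_{w\in W_{J_\lambda}}M(w\bullet\lambda)\otimes\widetilde H^{\ell(w)-p-1}\bigl(\Sigma|_{\supp(w)}\bigr).
\]
As $\lie h$-modules,
\[
H_p\bigl(\lie n^-,\M(\lambda,\cH)\bigr)\cong\bigoplus_{w\in W_{J_\lambda}}\C_{w\bullet\lambda}\otimes\widetilde H^{\ell(w)-p-1}\bigl(\Sigma|_{\supp(w)}\bigr).
\]
The resolution is minimal: in any resolution of $\M(\lambda,\cH)$ by direct sums of Verma modules, each Verma module occurs in degree $p$ at least as often as in $B_p$.
\end{utheorem}

\begin{example}
Let $\lie g=\lie{sl}_5$, let $\lambda$ be dominant integral, and let $\cH=\{\{1,3\},\{2,4\}\}$. Then $\Sigma$ is a $4$-cycle, and $\Sigma|_K$ is acyclic unless $K$ is $\emptyset$, $\{1,3\}$, $\{2,4\}$, or $I$. So $B_1=M(s_1s_3\bullet\lambda)\oplus M(s_2s_4\bullet\lambda)$, and each of the $71$ permutations $w$ of full support contributes one summand, in degree $\ell(w)-2$. The numbers of summands in $B_0,\dots,B_8$ are $1,2,8,16,18,15,9,4,1$.
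\end{example}

The next result lifts the union in Theorem \ref{Tkt} to a statement about modules. For $F\subset J$, put $N^F:=\bigcap_{j\in F}N_j$, with $N^\emptyset:=M(\lambda)$. Let $Q_F(\lambda)$ be the image of $N^F$ in $M(\lambda,J\setminus F)$.

\begin{utheorem}\label{TC}
There is a decomposition of $\lie h$-modules $M(\lambda)=\bigoplus_{F\subset J}U(F)$ such that $N_j=\bigoplus_{F\ni j}U(F)$ for all $j\in J$. Moreover, with $\cH,\Sigma$ as in Theorem \ref{TA}:
\begin{enumerate}
\item $\M(\lambda,\cH)$ has a filtration whose subquotients are the $\lie g$-modules $Q_F(\lambda)$ for $F\in\Sigma$, each occurring once.
\item The natural map $\M(\lambda,\cH)\to\bigoplus_KM(\lambda,K)$ is injective, where $K$ runs over the subsets of $J$ that meet every member of $\cH$.
\end{enumerate}
\end{utheorem}

\begin{remark}
For symmetrizable $\lie g$, the first assertion also follows from the theory of canonical bases. Indeed, each left ideal $U(\lie n^-)f_j^n$ is spanned by part of the canonical basis at $q=1$ (Kashiwara \cite{Ka}, Lusztig \cite[\S14.3]{Lu}). Together with Lemma \ref{Lhole} below, this shows that the nonzero images of the canonical basis form a basis of $\M(\lambda,\cH)$. Our proofs do not use this.

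The work closest to our method is that of Orlik and Schraen \cite{OS}, on $p$-adic Steinberg representations. For finite type and dominant integral $\lambda$, they use the BGG resolution to prove that a Tits complex of parabolically induced representations is exact. They also study alternating sums over Weyl group elements of fixed support, by means of subcomplexes of the BGG complex. Our complex $T_\Sigma$ below combines this filtration by supports with the cochain complexes in Hochster's formula.
\end{remark}

\subsection{Application to projective modules}\label{SSproj}
Let $\lie g$ be finite-dimensional, and let $\cH$ be a family of nonempty independent subsets of $I$. Following \cite{KT}, let $\cO^\cH$ be the full subcategory of the BGG category $\cO$ on whose objects each $f_H:=\prod_{i\in H}f_i$, $H\in\cH$, acts locally nilpotently. Write $Z_\cH X$ for the largest quotient of $X\in\cO$ that lies in $\cO^\cH$. Let $P(\nu)$ be the projective cover of $L(\nu)$ in $\cO$. If $L(\nu)\in\cO^\cH$, then its projective cover in $\cO^\cH$ is $Z_\cH P(\nu)$. For $\mu\in\lie h^*$ and $F\subset J_\mu$, put
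\[
\cH_{\mu,F}:=\{(H\cap J_\mu)\setminus F:H\in\cH\}.
\]

\begin{utheorem}\label{TD}
For every $\nu\in\lie h^*$, the module $Z_\cH P(\nu)$ has a finite filtration whose subquotients consist of $[Q_F(\mu):L(\nu)]$ copies of $\M(\mu,\cH_{\mu,F})$, for each $\mu\in W\bullet\nu$ and $F\subset J_\mu$. The number of nonzero subquotients with highest weight $\mu$ is $[Z_\cH M(\mu):L(\nu)]$.
\end{utheorem}

For singleton holes, this is the parabolic BGG reciprocity of Rocha-Caridi \cite{RC}, which we use in the proof. For general $\cH$, standard filtrations and reciprocity were proved in \cite{KT} over $\lie{sl}_2^{\oplus n}$.

\section{Resolutions attached to simplicial complexes}\label{S3}

In this section we prove Theorems \ref{TB} and \ref{TC}. For any simplicial complex $\Sigma$ on $J$, define
\begin{equation}\label{ER}
R_\Sigma:=\sum_{F\subset J,\ F\notin\Sigma}N^F,\qquad M_\Sigma:=M(\lambda)/R_\Sigma.
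\end{equation}
In particular, $R_{2^F}=\sum_{j\notin F}N_j$ and $M_{2^F}=M(\lambda,J\setminus F)$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{Lhole}
If $H\subset J$ is independent, then $N^H=U(\lie g)f_H^\lambda m_\lambda$. Consequently, $\M(\lambda,\cH)=M_{\Sigma(\cH)}$ whenever $\emptyset\notin\cH$.
\end{lemma}

\begin{proof}
Identify $M(\lambda)$ with $U(\lie n^-)$. Then $N_i=U(\lie n^-)f_i^{\lambda(h_i)+1}$ and $U(\lie g)f_H^\lambda m_\lambda=U(\lie n^-)f_H^\lambda$. By the PBW theorem, $U(\lie n^-)$ is a free right module over the polynomial ring $\C[f_i:i\in H]$. In this ring, the ideals $(f_i^{\lambda(h_i)+1})$ intersect in $(f_H^\lambda)$. This proves the first assertion. The second follows because $N^F\subset N^H$ when $F\supset H$.
\end{proof}

Let $\lie l_K$ be the Levi subalgebra generated by $\lie h$ and by $e_k,f_k$ for $k\in K$, and put $\lie p_K:=\lie l_K+\lie n^+$. Apply Theorem \ref{Tkumar} to $\lie l_J$, and then apply the exact functor $U(\lie g)\otimes_{U(\lie p_J)}-$. The result is a resolution $(C,d)$ of $M(\lambda,J)$ with
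\[
C_p=\bigoplus_{w\in W_J,\ \ell(w)=p}M(w\bullet\lambda).
\]

\begin{lemma}\label{Lsub}
For every $K\subset J$, the sum $C^K:=\bigoplus_{w\in W_K}M(w\bullet\lambda)$ is a subcomplex of $C$, and it resolves the quotient $M(\lambda,K)$ of $C_0=M(\lambda)$.
\end{lemma}

\begin{proof}
For a module $X$ with weights in $\lambda-Q_I^+$, let $X_{[K]}$ be the sum of the weight spaces with weights in $\lambda-Q_K^+$. This is a $\lie p_K$-submodule, and the functor $X\mapsto X_{[K]}$ is exact. By \eqref{Edot}, $M(w\bullet\lambda)_{[K]}$ is the Verma $\lie l_K$-module of highest weight $w\bullet\lambda$ if $w\in W_K$, and is zero otherwise. Hence the natural chain map $U(\lie g)\otimes_{U(\lie p_K)}C_{[K]}\to C$ is an isomorphism onto $C^K$. So $C^K$ is a subcomplex with no homology in positive degrees. Its boundaries in degree zero are generated by $(\sum_{j\in J}N_j)_{[K]}=\sum_{k\in K}(N_k)_{[K]}$, so they form $\sum_{k\in K}N_k$.
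\end{proof}

\subsection{The complex $T_\Sigma$}
Let $\bigwedge$ be the exterior algebra on generators $\xi_j$, $j\in J$, with monomial basis $\{\xi_F:F\subset J\}$. Put $\xi:=\sum_j\xi_j$. Make $C\otimes\bigwedge$ into a chain complex of $\lie g$-modules by placing $C_p\otimes\xi_F$ in degree $p-|F|$, with differential
\[
x\otimes\omega\ \longmapsto\ dx\otimes\omega+(-1)^px\otimes\xi\wedge\omega\qquad(x\in C_p).
\]
By Lemma \ref{Lsub}, $d$ does not enlarge $\supp(w)$, while multiplication by $\xi$ enlarges $F$. Hence the summands $M(w\bullet\lambda)\otimes\xi_F$ with $F\notin\Sigma$ or $F\not\subset\supp(w)$ form a subcomplex. Denote the quotient by $T_\Sigma$, so that
\begin{equation}\label{ET}
T_\Sigma=\bigoplus_{w\in W_J}\ \bigoplus_{F\in\Sigma|_{\supp(w)}}M(w\bullet\lambda)\otimes\xi_F.
\end{equation}

The key point is that $|F|\leq|\supp(w)|\leq\ell(w)$ for every summand. Thus \emph{$T_\Sigma$ vanishes in negative degrees}. The summand with $w=1$ therefore gives a map $\iota_\Sigma:M(\lambda)\to H_0(T_\Sigma)$. Moreover, for $\Sigma'\subset\Sigma$, the projection $T_\Sigma\to T_{\Sigma'}$ is surjective on $H_0$ and is compatible with the maps $\iota$.

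\begin{prop}\label{Pmain}
For every simplicial complex $\Sigma$ on $J$, we have $H_p(T_\Sigma)=0$ for $p\neq0$, and $\iota_\Sigma$ induces an isomorphism $M_\Sigma\cong H_0(T_\Sigma)$. Moreover, for all $\Sigma_1,\Sigma_2$,
\begin{equation}\label{Edist}
R_{\Sigma_1\cup\Sigma_2}=R_{\Sigma_1}\cap R_{\Sigma_2}.
\end{equation}
\end{prop}

\begin{proof}
Write $R'_\Sigma:=\ker\iota_\Sigma$.

\smallskip\noindent\textbf{Step 1.} Suppose $\Sigma=2^F$. The summands of \eqref{ET} with $\supp(w)\cap F=\emptyset$ form the subcomplex $C^{J\setminus F}\otimes1$. Filter the quotient by $\ell(w)$. The associated graded complex is a sum of complexes $M(w\bullet\lambda)\otimes\bigwedge(\xi_j:j\in F\cap\supp(w))$, whose differential is multiplication by $\pm\sum_{j\in F\cap\supp(w)}\xi_j$. Each is acyclic, because $F\cap\supp(w)\neq\emptyset$. So the quotient is acyclic. By Lemma \ref{Lsub}, $T_{2^F}$ has no higher homology, $\iota_{2^F}$ is onto, and $R'_{2^F}=\sum_{j\notin F}N_j$.

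Every $T_\Sigma$ is a quotient of $T_{2^J}$. It follows that $\iota_\Sigma$ is onto for every $\Sigma$.

\smallskip\noindent\textbf{Step 2.} For any $\Sigma_1,\Sigma_2$, the projections give an exact sequence
\begin{equation}\label{EMV}
0\to T_{\Sigma_1\cup\Sigma_2}\to T_{\Sigma_1}\oplus T_{\Sigma_2}\to T_{\Sigma_1\cap\Sigma_2}\to0.
\end{equation}
If $\Sigma$ is not of the form $2^F$, choose a maximal $F\in\Sigma$. Then $\Sigma$ is the union of the strictly smaller complexes $2^F$ and $\Sigma\setminus\{F\}$. Induction on $|\Sigma|$ and the long exact sequence of \eqref{EMV} now give $H_p(T_\Sigma)=0$ for all $p>0$ and all $\Sigma$.

\smallskip\noindent\textbf{Step 3.} By Steps 1 and 2, the homology sequence of \eqref{EMV} reduces to
\[
0\to M(\lambda)/R'_{\Sigma_1\cup\Sigma_2}\to M(\lambda)/R'_{\Sigma_1}\oplus M(\lambda)/R'_{\Sigma_2}\to M(\lambda)/R'_{\Sigma_1\cap\Sigma_2}\to0,
\]
with maps $x\mapsto(x,x)$ and $(x,y)\mapsto x-y$. Exactness on the left and in the middle gives
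\[
R'_{\Sigma_1\cup\Sigma_2}=R'_{\Sigma_1}\cap R'_{\Sigma_2},\qquad
R'_{\Sigma_1\cap\Sigma_2}=R'_{\Sigma_1}+R'_{\Sigma_2}.
\]
Now $\Sigma=\bigcap_{F\notin\Sigma}\bigcup_{j\in F}2^{J\setminus\{j\}}$, and $R'_{2^{J\setminus\{j\}}}=N_j$ by Step 1. Hence $R'_\Sigma=\sum_{F\notin\Sigma}\bigcap_{j\in F}N_j=R_\Sigma$. All assertions follow.
\end{proof}

\subsection{Proof of the results}

\begin{proof}[Proof of Theorem \ref{TB}]
By Lemma \ref{Lhole} and Proposition \ref{Pmain}, $T_\Sigma$ resolves $\M(\lambda,\cH)$. Write its differential as $\delta+d$, where $\delta$ is the part that involves $\xi$. Up to signs, $(T_\Sigma,\delta)$ is the sum over $w$ of $M(w\bullet\lambda)$ tensored with the reduced cochain complex of $\Sigma|_{\supp(w)}$. Here $\xi_F$ has cochain degree $|F|-1$. So the homology of $(T_\Sigma,\delta)$ in degree $p$ is $B_p$.

Split each of these finite-dimensional cochain complexes into its cohomology and a contractible complex. This gives $\lie g$-linear maps $a:B\to T_\Sigma$, $b:T_\Sigma\to B$, and $\eta:T_\Sigma\to T_\Sigma$. They preserve the index $w$, the maps $a,b$ are chain maps for $\delta$, and
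\[
ba=1,\qquad 1-ab=\delta\eta+\eta\delta,\qquad \eta a=0,\qquad b\eta=0,\qquad\eta^2=0.
\]
Since $d$ lowers $\ell(w)$, the operator $\eta d$ is locally nilpotent. By the homological perturbation lemma (see \cite{Cr}), the map $\sum_{k\geq0}b\,d(-\eta d)^ka$ is a differential on $B$, and the resulting complex is homotopy equivalent to $(T_\Sigma,\delta+d)$. This is the required resolution.

Verma modules are free over $U(\lie n^-)$, so $B/\lie n^-B$ computes the $\lie n^-$-homology. Its differential is $\lie h$-linear and strictly lowers $\ell(w)$. It therefore vanishes, because the weights $w\bullet\lambda$ are distinct. This proves the homology formula. Any other resolution by direct sums of Verma modules computes the same homology, which gives minimality.
\end{proof}

The following linear algebra is a form of the standard criterion for subspaces to generate a distributive lattice. For any weight module $X$ and finite family $(N_j)_{j\in J}$ of $\lie h$-submodules, define $N^F$ and $R_\Sigma$ as above, with $N^\emptyset=X$. Call the family \emph{split} if there is a decomposition of $\lie h$-modules $X=\bigoplus_{F\subset J}U(F)$ with $N_j=\bigoplus_{F\ni j}U(F)$ for all $j$. The same definition applies to plain vector spaces.

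\begin{lemma}\label{Lsplit}
A family is split if and only if it satisfies \eqref{Edist} for all $\Sigma_1,\Sigma_2$. In that case $R_\Sigma=\bigoplus_{F\notin\Sigma}U(F)$, and $U(F)$ maps isomorphically onto the image of $N^F$ in $X/R_{2^F}$.
\end{lemma}

\begin{proof}
For a split family, \eqref{Edist} and the last sentence are immediate. Conversely, assume \eqref{Edist}, and let $U(F)$ be a complement of $N^F\cap R_{2^F}$ in $N^F$. Suppose $F\neq\emptyset$ is maximal in $\Sigma$, and put $\Sigma':=\Sigma\setminus\{F\}$. By definition, $R_{\Sigma'}=R_\Sigma+N^F$. By \eqref{Edist}, $R_\Sigma=R_{\Sigma'}\cap R_{2^F}$, and so $R_\Sigma\cap N^F=R_{2^F}\cap N^F$. Therefore
\begin{equation}\label{Estep}
R_{\Sigma'}=R_\Sigma\oplus U(F),\qquad R_{\Sigma'}/R_\Sigma\cong N^F/(N^F\cap R_{2^F}).
\end{equation}
Start from $R_{2^J}=0$ and remove one maximal set at a time. This gives $R_\Sigma=\bigoplus_{F\notin\Sigma}U(F)$ for every $\Sigma$. Finally, $X=R_{\{\emptyset\}}\oplus U(\emptyset)$ and $N_j=R_{2^{J\setminus\{j\}}}$.
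\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
The decomposition exists by Proposition \ref{Pmain} and Lemma \ref{Lsplit}. For (1), remove maximal sets from $\Sigma$ until $\{\emptyset\}$ remains. By \eqref{Estep}, removing $F$ contributes the subquotient $Q_F(\lambda)$, and the final quotient is $M(\lambda,J)=Q_\emptyset(\lambda)$. For (2), Equation \eqref{Edist} gives $R_\Sigma=\bigcap_{F\in\Sigma}R_{2^F}$. It remains to note that $F\in\Sigma$ if and only if $J\setminus F$ meets every member of $\cH$.
\end{proof}

\section{Counting paths}\label{S4}

We now prove Theorem \ref{TA}. We need the following properties of the path model. They are due to Littelmann \cite{Li1,Li2}; for Cartan matrices that need not be symmetrizable, see Joseph and Lamprou \cite{JL}.

\begin{theorem}\label{Tpaths}
Let $\Lambda$ be dominant integral.
\begin{enumerate}
\item For each $j\in I$, the root operators partition $\B(\Lambda)$ into finite strings $\pi_0,\dots,\pi_n$, in which
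\[
\pi_0(1)(h_j)=n,\qquad\pi_r(1)=\pi_0(1)-r\alpha_j,\qquad\min_t\pi_r(t)(h_j)=-r.
\]
The path $\pi_{r+1}$ agrees with $\pi_r$ up to the last time at which $\pi_r$ attains this minimum.
\item $\Bigl(\sum_{u\in W}(-1)^{\ell(u)}e^{u\bullet0}\Bigr)\sum_{\pi\in\B(\Lambda)}e^{\pi(1)}=\sum_{u\in W}(-1)^{\ell(u)}e^{u\bullet\Lambda}$.
\end{enumerate}
\end{theorem}

Let $b(\gamma)$ be the number of paths in $\B(\Lambda)$ with endpoint $\gamma$. By (1), the function $b$ is $W$-invariant. Theorem \ref{Tkumar} for $\lambda=0$ shows that the first factor in (2) is the inverse of $\ch M(0)$. Hence
\begin{equation}\label{Eb}
b(\gamma)=\sum_{u\in W}(-1)^{\ell(u)}\dim M(u\bullet\Lambda)_\gamma.
\end{equation}

The next lemma is the parabolic case of \eqref{Epaths}. Its proof is the reflection argument behind Littelmann's Littlewood--Richardson rule.

\begin{lemma}\label{Lcount}
Let $\beta,\Lambda$ be as in Theorem \ref{TA}. For every $K\subset J$,
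\[
\dim M(\lambda,K)_{\lambda-\beta}=\#\{\pi\in\B(\Lambda):\pi(1)=\Lambda-\beta,\ X_\lambda(\pi)\cap K=\emptyset\}.
\]
\end{lemma}

\begin{proof}
Put $\nu:=\lambda+\Lambda-\beta$. Since $\beta(h_j)\leq2c_j\leq\Lambda(h_j)$, we have $(\nu+\rho)(h_j)>0$ for all $j\in J$. Define
\[
\mathcal S:=\{(w,\pi)\in W_K\times\B(\Lambda):\lambda+\rho+\pi(1)=w(\nu+\rho)\}.
\]
By the $W$-invariance of $b$, the number of pairs with first entry $w^{-1}$ is
\[
b(\nu-w\bullet\lambda)=b(\Lambda-\gamma_w),\qquad\text{where }\gamma_w:=\beta-(\lambda-w\bullet\lambda).
\]
In particular, $\mathcal S$ is finite. Apply \eqref{Edot} to $\Lambda$. For $u\neq1$, it shows that some $\alpha_i$ has coefficient at least $\Lambda(h_i)+1>c_i$ in $\Lambda-u\bullet\Lambda$. Since $\beta-\gamma_w\in Q_I^+$, only $u=1$ contributes to \eqref{Eb} at $\Lambda-\gamma_w$. Thus
\[
b(\Lambda-\gamma_w)=\dim M(\Lambda)_{\Lambda-\gamma_w}=\dim M(w\bullet\lambda)_{\lambda-\beta}.
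\]
Lemma \ref{Lsub} now gives $\sum_{(w,\pi)\in\mathcal S}(-1)^{\ell(w)}=\dim M(\lambda,K)_{\lambda-\beta}$.

The minima in Theorem \ref{Tpaths}(1) are integers. So $j\in X_\lambda(\pi)$ if and only if $(\lambda+\rho+\pi(t))(h_j)$ vanishes for some $t$. Suppose $(w,\pi)\in\mathcal S$ and $X_\lambda(\pi)\cap K\neq\emptyset$. Let $t_0$ be the first time at which such a vanishing occurs for some $j\in K$, and take the first such $j$ in a fixed ordering of $K$. Write $\pi=\pi_r$ in its $j$-string $\pi_0,\dots,\pi_n$, and put $a:=\lambda(h_j)+1$. Then $r\geq a$, and the paths $\pi_a,\dots,\pi_n$ all agree on $[0,t_0]$. For $r':=n+a-r$ we have $a\leq r'\leq n$ and
\[
\lambda+\rho+\pi_{r'}(1)=s_j\bigl(\lambda+\rho+\pi_r(1)\bigr).
\]
Hence $(w,\pi_r)\mapsto(s_jw,\pi_{r'})$ preserves $t_0$ and $j$, and is a sign-reversing involution on these pairs.

The remaining pairs satisfy $X_\lambda(\pi)\cap K=\emptyset$. For them, both $w(\nu+\rho)$ and $\nu+\rho$ are positive on all $h_k$ with $k\in K$. This forces $w=1$ and $\pi(1)=\Lambda-\beta$, and the lemma follows.
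\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Equation \eqref{Eweyl} is the Euler characteristic of the resolution \eqref{ET}. Next, the decomposition in Theorem \ref{TC} gives
\[
\ch M(\lambda,J\setminus E)=\sum_{F\subset E}\ch U(F)\quad(E\subset J),\qquad
\ch\M(\lambda,\cH)=\sum_{F\in\Sigma}\ch U(F).
\]
M\"obius inversion of the first identity, substituted into the second, yields \eqref{Epar}.

Finally, let $p(F)$ count the paths with $\pi(1)=\Lambda-\beta$ and $X_\lambda(\pi)=F$. By Lemma \ref{Lcount}, $\sum_{F\subset E}p(F)=\sum_{F\subset E}\dim U(F)_{\lambda-\beta}$ for all $E\subset J$. Therefore $p(F)=\dim U(F)_{\lambda-\beta}$ for each $F$. Summing over $F\in\Sigma$ gives \eqref{Epaths}.
\end{proof}

\section{Application 1: BGG reciprocity}\label{S5}

In this section $\lie g$ is finite-dimensional, $\cH$ is as in Section \ref{SSproj}, and all simplicial complexes are on $I$. In particular, $\Sigma:=\Sigma(\cH)$ now consists of the subsets of $I$ that contain no member of $\cH$.

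For $K\subset I$, write $Z_K$ for the functor attached to the singletons $\{k\}$, $k\in K$. Thus $Z_KM(\mu)$ is $M(\mu,K)$ if $K\subset J_\mu$, and is zero otherwise. For $X\in\cO$ and $i\in I$, put $N_i(X):=\ker(X\to Z_{\{i\}}X)$, and define $N^F(X)$ and $R_\Sigma(X)$ as in \eqref{ER}.

\begin{lemma}\label{Lproj}
Let $X$ be a Verma module or a projective cover $P(\nu)$. Then the family $(N_i(X))_{i\in I}$ is split, and $Z_\cH X=X/R_{\Sigma(\cH)}(X)$ for every $\cH$.
\end{lemma}

\begin{proof}
First let $X=M(\mu)$. Then $N_i(X)$ is the submodule $N_i$ for $i\in J_\mu$, and is all of $X$ otherwise. So the family is split by Theorem \ref{TC}. The module $X/N^H(X)$ embeds in $\bigoplus_{i\in H}Z_{\{i\}}X$, on which $f_H$ is locally nilpotent. Hence $X/R_\Sigma(X)\in\cO^\cH$. Conversely, for large $n$, suitable powers of the $e_i$ with $i\in H$ send $f_H^nm_\mu$ to a nonzero multiple of $f^\mu_{H\cap J_\mu}m_\mu$. This vector generates $N^H(X)$ by Lemma \ref{Lhole}. So $R_\Sigma(X)$ vanishes in every quotient of $X$ that lies in $\cO^\cH$.

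Now let $E$ be a finite-dimensional module. On $Y\otimes E$, the operator $f_H$ differs from $f_H\otimes1$ by a nilpotent operator that commutes with it. So $\cO^\cH$ is stable under tensoring with $E$ and with $E^*$. By adjunction, $Z_\cH(X\otimes E)=(Z_\cH X)\otimes E$, and in particular $N_i(X\otimes E)=N_i(X)\otimes E$. Both assertions therefore pass from $X$ to $X\otimes E$. They also pass to direct summands, by Lemma \ref{Lsplit} and the additivity of $Z_\cH$. Finally, $P(\nu)$ is a direct summand of a Verma module tensored with a finite-dimensional module \cite[\S3.8]{Hu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TD}]
Write $P:=P(\nu)$. The functor $\Psi(X):=\Hom_\cO(P,X^\vee)^*$, where $\vee$ is the duality of $\cO$, is covariant and exact. It satisfies $\dim\Psi(X)=[X:L(\nu)]$.

\smallskip\noindent\textbf{Step 1: a filtration.}
List $W\bullet\nu$ as $\mu_1,\dots,\mu_r$, so that $\mu_a>\mu_b$ implies $a<b$. For a quotient $X$ of $P$, let $X_a$ be the submodule generated by the weight spaces $X_{\mu_1},\dots,X_{\mu_a}$. Then $X_0=0$, $X_r=X$, and $X_a$ is the image of $P_a$. The module $X/X_{a-1}$ has no composition factor $L(\mu_b)$ with $b<a$, and hence no weight greater than $\mu_a$. So $\gr_aX:=X_a/X_{a-1}$ is generated by the space of highest weight vectors $t_a(X):=(X/X_{a-1})_{\mu_a}$. Every map $X\to M(\mu_a)^\vee$ kills $X_{a-1}$, and so naturally
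\[
t_a(X)\cong\Hom_\cO(X,M(\mu_a)^\vee)^*.
\]

\smallskip\noindent\textbf{Step 2: the parabolic quotients.}
The largest submodule of $M(\mu_a)^\vee$ on which all $f_k$ with $k\in K$ are locally nilpotent is $(Z_KM(\mu_a))^\vee$. Hence $t_a(Z_KP)=\Psi(Z_KM(\mu_a))$, and we obtain surjections
\begin{equation}\label{Egr}
Z_KM(\mu_a)\otimes\Psi(Z_KM(\mu_a))\longrightarrow\gr_aZ_KP.
\end{equation}
They are compatible with the projections from the case $K=\emptyset$. Parabolic BGG reciprocity (\cite{RC}, \cite[\S9.8]{Hu}) gives
\[
\ch Z_KP=\sum_a[Z_KM(\mu_a):L(\nu)]\,\ch Z_KM(\mu_a).
\]
So every map \eqref{Egr} is an isomorphism.

\smallskip\noindent\textbf{Step 3: the general quotient.}
By Lemma \ref{Lproj}, we may choose splittings $M(\mu_a)=\bigoplus_{T\subset I}U_a(T)$ and $P=\bigoplus_{F\subset I}U_P(F)$. An exact functor preserves sums and intersections of submodules. So by Lemma \ref{Lsplit}, the subspaces $\Psi(N_i(M(\mu_a)))$ also have a splitting $\Psi(M(\mu_a))=\bigoplus_{S\subset I}\Psi_a(S)$. By the same lemma, $\Psi_a(S)=0$ unless $S\supset I\setminus J_{\mu_a}$, and in that case
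\begin{equation}\label{Edim}
\dim\Psi_a(S)=[Q_{S\cap J_{\mu_a}}(\mu_a):L(\nu)].
\end{equation}

Using \eqref{Egr} for $K=\emptyset$, decompose $\gr P$ into the subspaces
\[
G(F):=\bigoplus_a\bigoplus_{S\cup T=F}U_a(T)\otimes\Psi_a(S).
\]
Give submodules of $P$ the induced filtration. By Lemma \ref{Lproj}, $R_{2^E}(P)$ is the kernel of $P\to Z_{I\setminus E}P$. So Step 2 gives
\[
\gr R_{2^E}(P)=\bigoplus_{F\not\subset E}G(F)\qquad\text{for all }E\subset I.
\]
Comparing characters and applying M\"obius inversion, we find $\ch U_P(F)=\ch G(F)$ for all $F$. Now $R_\Sigma(P)\subset R_{2^E}(P)$ for every $E\in\Sigma$, so $\gr R_\Sigma(P)\subset\bigoplus_{F\notin\Sigma}G(F)$. The two sides have the same character, and hence they are equal.

For fixed $S$, we have $S\cup T\notin\Sigma$ if and only if $T\supset H\setminus S$ for some $H\in\cH$. Therefore, as $\lie g$-modules,
\[
\gr_aZ_\cH P\cong\bigoplus_S\Bigl(M(\mu_a)\Big/\sum_{H\in\cH}N^{H\setminus S}(M(\mu_a))\Bigr)\otimes\Psi_a(S).
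\]
Write $S=F\cup(I\setminus J_{\mu_a})$ with $F\subset J_{\mu_a}$. By Lemma \ref{Lhole}, the module in parentheses is $\M(\mu_a,\cH_{\mu_a,F})$. Together with \eqref{Edim}, this proves the first assertion.

This module is nonzero exactly when $S\in\Sigma$. By Lemma \ref{Lproj}, the sum of $\dim\Psi_a(S)$ over these $S$ is $\dim\Psi(Z_\cH M(\mu_a))$. This proves the second assertion.
\end{proof}

\section{Application 2: Largest and smallest multiplicities with specified weights}\label{S6}

We return to arbitrary $\lie g$ and arbitrary highest weight modules.

\begin{proof}[Proof of Corollary \ref{Cbound}]
An independent set $H\subset J$ is a hole of $V$ if and only if $s_H\bullet\lambda\notin\wt V$. So $\wt V$ determines $\cH_V$, and hence $n$. Moreover, every quotient of $M(\lambda)$ with set of weights $\wt V$ is a quotient of $\M(\lambda,\cH_V)$. Theorem \ref{TA} now gives the upper bound, and shows that no proper quotient of $\M(\lambda,\cH_V)$ attains it for all $\beta$. By Theorem \ref{Tkt}, $\M(\lambda,\cH_V)$ has the same weights as $V$. This gives the lower bound and the sharpness of the upper bound.
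\end{proof}

There is a natural candidate for the optimal lower bound. Each independent $F\subset J$ that is not a hole gives a nonzero highest weight vector $f_F^\lambda v$ in $V$, where $v$ spans $V_\lambda$. These vectors have distinct weights, so
\begin{equation}\label{Elower}
\ch V\ \geq\ \sum_{F\text{ independent},\ F\notin\cH_V}\ch L(s_F\bullet\lambda)
\end{equation}
coefficientwise. The two sides have the same support by \cite[Theorem C]{KT}. Nevertheless, the bound need not be attained. The following example uses a classical weight from \cite{BGG1}.

\begin{prop}
Let $\lie g=\lie{sl}_4$, and let $\lambda$ take the values $0,-1,0$ on $h_1,h_2,h_3$. Then no quotient $V$ of $M(\lambda)$ with $\wt V=\wt M(\lambda)$ gives equality in \eqref{Elower}.
\end{prop}

\begin{proof}
Here $J=\{1,3\}$, and $V$ has no holes, so $f_1f_3v\neq0$. In terms of matrix units, put $y:=(E_{31}E_{42}-E_{32}E_{41})v$. This vector has weight $\mu:=\lambda-\alpha_1-2\alpha_2-\alpha_3$. Direct computation gives
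\[
e_1y=e_3y=0,\qquad e_2y=E_{42}f_1v-E_{31}f_3v,\qquad e_2^2y=-2f_1f_3v.
\]
Thus $y\neq0$. Its image in $L(\lambda)$ is killed by $\lie n^+$, and so is zero. Hence $\dim V_\mu>\dim L(\lambda)_\mu$.

On the other hand, $s_1\bullet\lambda$ vanishes on $h_2$ and $h_3$, so $\mu=s_1\bullet\lambda-2\alpha_2-\alpha_3$ is not a weight of $L(s_1\bullet\lambda)$. By symmetry, it is not a weight of $L(s_3\bullet\lambda)$. Finally, $(s_1s_3\bullet\lambda)(h_2)=1$, so $\mu=s_1s_3\bullet\lambda-2\alpha_2$ is not a weight of $L(s_1s_3\bullet\lambda)$. Thus \eqref{Elower} is strict at $\mu$.
\end{proof}

The optimal lower bound is the character of the smallest module with the given weights, whose existence is shown in \cite{KT}. Computing it includes computing $\ch L(\lambda)$ for all $\lambda$, and we leave this open.

\end{document}
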